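\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\numberwithin{equation}{section}

\newcommand{\D}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Large time estimates of the Stokes semigroup]{Large time $L^{\infty}$-estimates of the Stokes semigroup by an energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof that the Stokes semigroup in an exterior domain in $\R^{n}$, $n\geq 2$, is bounded on $L^{\infty}_{\sigma}$ in every sector of angle less than $\pi/2$. The passage from finite to infinite time is made by one energy inequality for the resolvent, tested with an explicit solenoidal cut-off. The same argument covers all dimensions, with no condition on the net force.
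\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^{n}$, $n\geq 2$, be an exterior domain with $C^{3}$-boundary. Our subject is the large time behavior of the solution operator $S(t):v_0\longmapsto v(\cdot,t)$ of the Stokes equations
\begin{equation}\label{stokes}
\begin{aligned}
\partial_t v-\Delta v+\nabla q=0,\quad \D v&=0 &&\textrm{in}\ \Omega\times(0,\infty),\\
v&=0 &&\textrm{on}\ \partial\Omega\times(0,\infty),\\
v&=v_0 &&\textrm{on}\ \Omega\times\{t=0\}.
\end{aligned}
\end{equation}
We write $C^{\infty}_{c,\sigma}$ for the solenoidal fields in $C^{\infty}_{c}(\Omega)$ and $L^{p}_{\sigma}$, $1<p\leq\infty$, for the solenoidal fields in $L^{p}(\Omega)$ with zero normal trace. For $p<\infty$, the Stokes operator $A=\mathbb{P}\Delta$, where $\mathbb{P}$ is the Helmholtz projection, generates an analytic semigroup on $L^{p}_{\sigma}$ \cite{G81}, \cite{FS}. This semigroup is bounded in the sector
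\[
\Sigma_{\theta}=\{t\in\mathbb{C}\setminus\{0\}\ |\ |\arg t|<\theta\}
\]
for every $\theta<\pi/2$ by \cite{BS} for $n\geq3$ and \cite{BV} for $n=2$. A semigroup with this property is called bounded analytic of angle $\pi/2$.

The finite time theory for $p=\infty$ is due to Abe and Giga \cite{AG1}, \cite{AG2} and Abe, Giga and Hieber \cite{AGH}; see \cite{GS} for less regular boundaries. It shows that $S(t)$ is analytic on $L^{\infty}_{\sigma}$ of angle $\pi/2$. However, it estimates the resolvent $R(\lambda)=(\lambda-A)^{-1}$ only for large $|\lambda|$, and so allows $S(t)$ to grow exponentially.

For $n\geq 3$, Maremonti \cite{Mar} proved that $S(t)$ is bounded on $L^{\infty}_{\sigma}$ for $t>0$. Bounded analyticity was then obtained by Hieber and Maremonti \cite{HM} and Bolkart and Hieber \cite{BH}. Abe \cite{A1} found another proof, which also applies to planar flows with zero net force. It argues by contradiction, using a representation formula, a bound for the boundary stress, and Liouville theorems on a half line and in a sector. In \cite{A2} he removed the condition on the net force by a second contradiction argument, based on the Stokes paradox and the asymptotics of the net force of the resolvent. The purpose of this paper is to give a single short proof of these results.

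\begin{thm}\label{main}
Let $n\geq 2$. For each $\theta\in(0,\pi/2)$ there is a constant $C$ such that
\begin{equation}\label{goal}
\|S(t)v_0\|_{\infty}\leq C\|v_0\|_{\infty},\quad t\in\Sigma_{\theta},\ v_0\in L^{\infty}_{\sigma}.
\end{equation}
That is, $S(t)$ is a bounded analytic semigroup of angle $\pi/2$ on $L^{\infty}_{\sigma}$.
\end{thm}

Theorem \ref{main} contains \cite[Theorems 1.2 and 1.3]{A1} and its planar extension in \cite{A2}. Like those papers, we start from the finite time theory, which is recalled in Proposition \ref{known}. We quote no result on large time or small $\lambda$ in the proof.

The idea is as follows. We have to bound $u=\lambda R(\lambda)f$ for small $\lambda$. The finite time theory bounds $\nabla u$ in terms of $u$ and $f$, so it is enough to bound \emph{local averages} of $u$, and for this the $L^{2}$-theory suffices. We compare $u$ with the whole space solution $w=\lambda(\lambda-\Delta)^{-1}f$, which is bounded. Up to a constant factor, the difference $z=w-u$ has the least energy
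\begin{equation}\label{norm}
\|z\|_{\lambda}=\left(\int_{\R^{n}}\big(|\lambda||z|^{2}+|\nabla z|^{2}\big)\dd x\right)^{1/2}
\end{equation}
among all solenoidal fields equal to $w$ on the obstacle. For $n\geq3$, a cut-off of $w$ has bounded energy, and the energy controls local averages. For $n=2$, this control loses a factor $|\log|\lambda||^{1/2}$, but a logarithmic cut-off gains the same factor. The pressure is never estimated, and no compactness argument is needed.

The comparison with the whole space solution is already present in \cite{Mar}, \cite{A1}, \cite{A2}. The tools we combine with it are classical: the energy comparison is C\'ea's lemma \cite{Cea}, cutting off a vector potential goes back to Leray and Hopf (see \cite{Gal}), the logarithmic cut-off is the usual one for planar capacity, and the bound for the averages is of the type used by Brezis and Gallouet \cite{BG}.

The Liouville theorem \cite[Theorem 1.1]{A1} plays no role in our argument. As it has an interest of its own (cf.\ \cite{JSS}), we add a short independent proof, which avoids the analytic continuation used in \cite{A1}.

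\begin{thm}\label{liouville}
Let $n\geq2$ and $p\in(1,\infty)$. Suppose that $v\in L^{\infty}(-\infty,0;L^{p}_{\sigma})$ satisfies
\begin{equation}\label{ancient}
\int_{-\infty}^{0}\int_{\Omega}v\cdot(\partial_t\varphi+\Delta\varphi)\dd x\dd t=0
\end{equation}
for every solenoidal $\varphi\in C^{2,1}_{c}(\overline{\Omega}\times(-\infty,0])$ vanishing on $\partial\Omega$ and at $t=0$. Then $v=0$.
\end{thm}

Section 2 contains the estimate of the local averages. Theorem \ref{main} is deduced from it in Section 3, and Theorem \ref{liouville} is proved in Section 4.

\section{An energy estimate}

In this section we bound local averages of the resolvent on $L^{2}_{\sigma}$. After a dilation, we assume from now on that $\Omega^{c}$ lies in the open unit ball $B$. Vector fields are complex-valued, those defined in $\Omega$ are extended by zero to $\R^{n}$, and $\|\cdot\|_{\infty}$ is the sup-norm. We shall use the standard fact \cite[Section III.4]{Gal} that for $1<p<\infty$,
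\begin{equation}\label{dense}
C^{\infty}_{c,\sigma}\ \textrm{is dense in}\ \{g\in W^{1,p}_{0}(\Omega)\ |\ \D g=0\}\ \textrm{in the}\ W^{1,p}\textrm{-norm}.
\end{equation}
We fix $\vartheta\in(\pi/2,\pi)$ and $\delta>0$, and consider $\lambda\in\Sigma_{\vartheta}$ with $|\lambda|\leq\delta$. In this section, constants $C$ depend only on $n$, $\vartheta$ and $\delta$.

\begin{lem}\label{average}
For each $\rho\in C^{\infty}_{c}(\R^{n})$ there is a constant $C_{\rho}$ such that
\[
\|\rho*\lambda R(\lambda)f\|_{\infty}\leq C_{\rho}\|f\|_{\infty},\quad f\in C^{\infty}_{c,\sigma},\ \lambda\in\Sigma_{\vartheta},\ |\lambda|\leq\delta.
\]
\end{lem}

The proof uses the solution in $\R^{n}$ and a cut-off of it.

\begin{prop}\label{whole}
For $f\in C^{\infty}_{c,\sigma}$, the solution $w=\lambda(\lambda-\Delta)^{-1}f$ in $\R^{n}$ is a solenoidal Schwartz function, and
\begin{equation}\label{w}
\|w\|_{\infty}+|\lambda|^{-1/2}\|\nabla w\|_{\infty}\leq C\|f\|_{\infty}.
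\end{equation}
\end{prop}

\begin{proof}
The first assertion is clear from $\hat{w}=\lambda(\lambda+|\xi|^{2})^{-1}\hat{f}$. This formula also gives $w=\lambda\int_{\gamma}e^{-\lambda t}\,\Gamma(t)*f\dd t$, where $\Gamma$ is the heat kernel and $\gamma$ is the half line $\{\arg t=-\frac12\arg\lambda\}$. On $\gamma$ we have $|e^{-\lambda t}|\leq e^{-|\lambda||t|\cos(\vartheta/2)}$ and $\|\Gamma(t)\|_{L^{1}}+|t|^{1/2}\|\nabla\Gamma(t)\|_{L^{1}}\leq C$. Integrating in $t$ gives \eqref{w}.
\end{proof}

The dimension enters only through the number
\[
L=
\begin{cases}
1, & n\geq 3,\\
1+\frac12\log(\delta/|\lambda|), & n=2.
\end{cases}
\]
It satisfies $L\geq1$ and $|\lambda|^{1/2}e^{L}\leq e\delta^{1/2}$. In polar coordinates we also find
\begin{equation}\label{L}
\int_{|x|<e^{L}}\frac{\dd x}{(1+|x|)^{2}}\leq CL,\qquad
\int_{|\xi|<1}\frac{\dd \xi}{|\lambda|+|\xi|^{2}}\leq CL.
\end{equation}

\begin{prop}\label{cutoff}
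For $w$ as in Proposition \ref{whole}, there is a solenoidal field $b\in C^{\infty}_{c}(\R^{n})$ such that $b=w$ in $B$ and
\begin{equation}\label{b}
\|b\|_{\lambda}\leq CL^{-1/2}\|f\|_{\infty}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\|f\|_{\infty}=1$. As in the Poincar\'e lemma, put
\[
a(x)=\int_{0}^{1}s^{n-2}w(sx)\dd s.
\]
Then $a$ is solenoidal, it satisfies the same bounds \eqref{w} as $w$, and
\[
\sum_{j}\partial_j(x_ja_i-x_ia_j)=(n-1)a_i+x\cdot\nabla a_i=\int_{0}^{1}\frac{\mathrm{d}}{\mathrm{d}s}\big(s^{n-1}w_i(sx)\big)\dd s=w_i.
\]
Fix $\eta\in C^{\infty}(\R)$ with $\eta=1$ in $(-\infty,0]$ and $\eta=0$ in $[1,\infty)$. We set $\chi(x)=\eta(L^{-1}\log|x|)$ and $b_i=\sum_j\partial_j\big(\chi(x_ja_i-x_ia_j)\big)$, that is,
\[
b=\chi w+(x\cdot\nabla\chi)a-(a\cdot\nabla\chi)x.
\]
This field equals $w$ in $B$, vanishes for $|x|\geq e^{L}$, and is solenoidal by antisymmetry.

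Let $|x|\leq e^{L}$. Since $|\lambda|^{1/2}|x|\leq C$, the bounds for $w$ and $a$ give
\[
|\lambda|^{1/2}|b|+|\nabla b|\leq C\big(|\lambda|^{1/2}|\chi|+|\nabla\chi|+|x||\nabla^{2}\chi|\big).
\]
The last two terms vanish in $B$ and are at most $C/(L|x|)$ elsewhere. For the first term, we have $\chi=1\leq e^{L}/L$ in $B$. Outside $B$, $\eta(1)=0$ implies $|\chi|\leq CL^{-1}\log(e^{L}/|x|)\leq Ce^{L}/(L|x|)$. As $|\lambda|^{1/2}e^{L}\leq C$, we obtain
\[
|\lambda|^{1/2}|b|+|\nabla b|\leq\frac{C}{L(1+|x|)},\quad |x|\leq e^{L}.
\]
Now \eqref{b} follows from the first inequality in \eqref{L}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{average}]
Let $u=\lambda R(\lambda)f$ and $z=w-u\in W^{1,2}(\R^{n})$. The field $\varphi=z-b=(w-b)-u$ is solenoidal. It belongs to $W^{1,2}_{0}(\Omega)$, because $w-b$ vanishes in $B$. By \eqref{dense}, it is an admissible test function for the equation of $u$, as well as for that of $w$. With the inner product of $L^{2}(\R^{n})$,
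\[
\lambda(u,\varphi)+(\nabla u,\nabla\varphi)=\lambda(f,\varphi)=\lambda(w,\varphi)+(\nabla w,\nabla\varphi).
\]
Subtracting, we get
\[
\lambda\|z\|_{L^{2}}^{2}+\|\nabla z\|_{L^{2}}^{2}=\lambda(z,b)+(\nabla z,\nabla b).
\]
We multiply by $e^{-\frac{i}{2}\arg\lambda}$ and take real parts to find $\cos(\vartheta/2)\|z\|_{\lambda}^{2}\leq\|z\|_{\lambda}\|b\|_{\lambda}$. Hence by \eqref{b},
\begin{equation}\label{z}
\|z\|_{\lambda}\leq CL^{-1/2}\|f\|_{\infty}.
\end{equation}
On the other hand, Fourier inversion and the Cauchy--Schwarz inequality yield
\begin{equation}\label{fourier}
\|\rho*z\|_{\infty}\leq C\int_{\R^{n}}|\hat{\rho}||\hat{z}|\dd\xi
\leq C\left(\int_{\R^{n}}\frac{|\hat{\rho}|^{2}}{|\lambda|+|\xi|^{2}}\dd\xi\right)^{1/2}\|z\|_{\lambda}
\leq C_{\rho}L^{1/2}\|z\|_{\lambda}.
\end{equation}
In the last step we used $\hat{\rho}\in L^{\infty}$ and \eqref{L} for $|\xi|<1$, and $\hat{\rho}\in L^{2}$ for $|\xi|\geq1$. The powers of $L$ in \eqref{z} and \eqref{fourier} cancel. Since $\rho*u=\rho*w-\rho*z$, the lemma follows from \eqref{w}.
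\end{proof}

\section{The large time estimate}

We now remove the mollifier from Lemma \ref{average} and prove Theorem \ref{main}. Here is what we need from the finite time theory.

\begin{prop}\label{known}
{\rm(i)} For $1<p<\infty$ and $\lambda\in\mathbb{C}\setminus(-\infty,0]$, the resolvent $R(\lambda)$ is a bounded operator from $L^{p}_{\sigma}$ to $W^{2,p}\cap W^{1,p}_{0}\cap L^{p}_{\sigma}$. The resolvents for different $p$ agree on common data.

\noindent
{\rm(ii)} For $\vartheta\in(\pi/2,\pi)$, there are constants $\delta>0$ and $C$ such that
\begin{equation}\label{high}
|\lambda|\,\|R(\lambda)f\|_{\infty}+|\lambda|^{1/2}\|\nabla R(\lambda)f\|_{\infty}\leq C\|f\|_{\infty}
\end{equation}
for $f\in C^{\infty}_{c,\sigma}$ and $\lambda\in\Sigma_{\vartheta}$ with $|\lambda|>\delta$.

\noindent
{\rm(iii)} The semigroup $S(t)$ on $L^{\infty}_{\sigma}$ is holomorphic in $\{\operatorname{Re}t>0\}$ and agrees on $C^{\infty}_{c,\sigma}$ with the semigroup on $L^{2}_{\sigma}$. For $v_0\in L^{\infty}_{\sigma}$ there are $v_{0,m}\in C^{\infty}_{c,\sigma}$ such that $\|v_{0,m}\|_{\infty}\leq C_{\Omega}\|v_0\|_{\infty}$ and $S(t)v_{0,m}\to S(t)v_0$ locally uniformly in $\overline{\Omega}\times(0,\infty)$.
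\end{prop}

\begin{proof}
Part (i) is in \cite{FS}, and (ii) is \cite[Theorem 1.1]{AGH}. Part (iii) is the construction of $S(t)$ on $L^{\infty}_{\sigma}$ in \cite{AG2} (see Lemma 5.1 there for the sequence), together with \cite[Theorem 1.3]{AGH} for the angle.
\end{proof}

\begin{lem}\label{resolvent}
For $\vartheta\in(\pi/2,\pi)$, there is a constant $C$ such that
\begin{equation}\label{all}
|\lambda|\,\|R(\lambda)f\|_{\infty}\leq C\|f\|_{\infty},\quad f\in C^{\infty}_{c,\sigma},\ \lambda\in\Sigma_{\vartheta}.
\end{equation}
\end{lem}

\begin{proof}
Take $\delta$ from Proposition \ref{known} (ii). Only the case $|\lambda|\leq\delta$ remains. Let $u=\lambda R(\lambda)f$ and $p>n$. Since $u\in W^{2,p}\cap W^{1,p}_{0}$, its zero extension is bounded and Lipschitz in $\R^{n}$. With $\mu=2\delta$, we write
\[
u=R(\mu)g,\qquad g=\lambda f+(\mu-\lambda)u.
\]
By \eqref{dense}, $g$ is a limit of fields in $C^{\infty}_{c,\sigma}$ in $W^{1,p}$, and hence in both $L^{p}$ and $L^{\infty}$. So \eqref{high} holds for $R(\mu)g$, and
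\[
\|\nabla u\|_{\infty}\leq C_{1}\big(\|f\|_{\infty}+\|u\|_{\infty}\big)
\]
with $C_1$ independent of $\lambda$ and $f$. Fix a non-negative $\rho\in C^{\infty}_{c}(\R^{n})$ with integral one, supported in $\{|x|\leq1/(2C_1)\}$. By Lemma \ref{average},
\[
\|u\|_{\infty}\leq\|u-\rho*u\|_{\infty}+\|\rho*u\|_{\infty}
\leq\frac12\big(\|f\|_{\infty}+\|u\|_{\infty}\big)+C_{\rho}\|f\|_{\infty}.
\]
As $\|u\|_{\infty}$ is finite, this gives \eqref{all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\pi/2+\theta<\omega<\vartheta<\pi$. For $t\in\Sigma_{\theta}$, let $\gamma_t$ be the contour made of the arc $\{|\lambda|=1/|t|,\ |\arg\lambda|\leq\omega\}$ and the half lines $\{|\lambda|\geq1/|t|,\ \arg\lambda=\pm\omega\}$. For $v_0\in C^{\infty}_{c,\sigma}$, the Dunford integral and \eqref{all} give
\[
\|S(t)v_0\|_{\infty}=\left\|\frac{1}{2\pi i}\int_{\gamma_t}e^{\lambda t}R(\lambda)v_0\dd\lambda\right\|_{\infty}
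\leq C\|v_0\|_{\infty}\int_{\gamma_t}|e^{\lambda t}|\frac{|\mathrm{d}\lambda|}{|\lambda|}\leq C'\|v_0\|_{\infty},
\]
since $\operatorname{Re}(\lambda t)\leq-|\lambda||t||\cos(\omega-\theta)|$ on the half lines.

For $v_0\in L^{\infty}_{\sigma}$, take $v_{0,m}$ from Proposition \ref{known} (iii). For each $x\in\Omega$, the holomorphic functions $t\longmapsto S(t)v_{0,m}(x)$ are bounded in $\Sigma_{\theta}$ by $C'C_{\Omega}\|v_0\|_{\infty}$. For $t>0$ they converge to $S(t)v_0(x)$, which is also holomorphic in $\Sigma_{\theta}$. By Vitali's theorem they converge to it throughout $\Sigma_{\theta}$. This proves \eqref{goal}.
\end{proof}

\begin{rems}
(i) Cauchy's inequality on the disk $\{|s-t|\leq t\sin(\theta/2)\}$ turns \eqref{goal} into $t\|AS(t)v_0\|_{\infty}\leq C\|v_0\|_{\infty}$ for all $t>0$.

\noindent
(ii) For $n\geq3$ we have $L=1$. In that case Proposition \ref{cutoff} is immediate from the formula for $b$ with any fixed cut-off function, and \eqref{fourier} also follows from the Sobolev inequality. The logarithms are needed only in the plane.
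\end{rems}

\section{A Liouville theorem on $L^{p}$}

We prove Theorem \ref{liouville} by pairing $v$ with a decaying Stokes flow run backward in time. The cut-off of the test functions is the same as in \cite[Section 2]{A1}. We write $\langle u,\psi\rangle=\int_{\Omega}u\cdot\psi\dd x$ and $r=p/(p-1)$.

\begin{proof}[Proof of Theorem \ref{liouville}]
Take $k\in C^{\infty}_{c}(-\infty,0)$ and set $U(t)=\int k(s-t)v(s)\dd s$ for $t\leq0$. This is a bounded $C^{1}$-function with values in $L^{p}_{\sigma}$. Testing \eqref{ancient} with $k(s-t)\psi(x)$, we find
\begin{equation}\label{U}
\langle U'(t),\psi\rangle=\langle U(t),\Delta\psi\rangle
\end{equation}
for solenoidal $\psi\in C^{2}_{c}(\overline{\Omega})$ vanishing on $\partial\Omega$.

Compact support may be replaced by $\psi\in C^{2}(\overline{\Omega})\cap W^{2,r}$. Indeed, let $\zeta\in C^{\infty}_{c}(\{|x|<2\})$ equal one near $\overline{B}$, and put $\zeta_R=\zeta(\cdot/R)$ for $R\geq1$. The $C^{2}$-function $\psi\cdot\nabla\zeta_R=\D(\zeta_R\psi)$ has compact support and mean zero in $D_R=\{R<|x|<2R\}$. Bogovski\u{\i}'s theorem \cite[Theorem III.3.3]{Gal} and scaling provide $y_R\in C^{2}(\R^{n})$, supported in $\overline{D_R}$, with $\D y_R=\psi\cdot\nabla\zeta_R$ and $\|y_R\|_{W^{2,r}}\leq C\|\psi\|_{W^{1,r}(D_R)}$. The fields $\zeta_R\psi-y_R$ are admissible in \eqref{U} and tend to $\psi$ in $W^{2,r}$.

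Now let $\phi\in C^{\infty}_{c,\sigma}$ and $\psi(\tau)=S(\tau)\phi$. Both $\psi(\tau)$ and $A\psi(\tau)=S(\tau)\Delta\phi$ belong to $W^{2,\ell}$ for all $\ell\in(1,\infty)$. Local regularity for the stationary Stokes equations \cite[Sections IV.4 and IV.5]{Gal} gives $\psi(\tau)\in W^{3,\ell}_{\mathrm{loc}}(\overline{\Omega})$, and so $\psi(\tau)\in C^{2}(\overline{\Omega})$. By \eqref{U} and $U(t)\in L^{p}_{\sigma}$,
\[
\frac{\mathrm{d}}{\mathrm{d}t}\langle U(t),\psi(-t)\rangle=\langle U(t),(I-\mathbb{P})\Delta\psi(-t)\rangle=0.
\]
Hence $\langle U(0),\phi\rangle=\langle U(-\tau),\psi(\tau)\rangle$ for all $\tau>0$.

On $L^{2}_{\sigma}$, the operator $A$ is self-adjoint, non-positive and injective, so $\|\psi(\tau)\|_{L^{2}}\to0$ as $\tau\to\infty$ by the spectral theorem. Moreover, $\sup_{\tau>0}\|\psi(\tau)\|_{L^{\ell}}<\infty$ for all $\ell\in(1,\infty)$ \cite{BS}, \cite{BV}. H\"older's inequality gives $\|\psi(\tau)\|_{L^{r}}\to0$, and therefore $\langle U(0),\phi\rangle=0$. Since $C^{\infty}_{c,\sigma}$ is dense in $L^{r}_{\sigma}=(L^{p}_{\sigma})^{*}$, we have $\int k(s)v(s)\dd s=U(0)=0$. As $k$ is arbitrary, $v=0$.
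\end{proof}

\begin{rem}
The vanishing of the normal trace of $v$ is not listed in the first arXiv version of \cite{A1}, but it is part of the statement as recalled in \cite{A2}. It cannot be dropped: outside a ball centered at the origin, $v=x/|x|^{n}$ is solenoidal, satisfies \eqref{ancient}, and lies in $L^{p}$ for $p>n/(n-1)$.
\end{rem}

\end{document}
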